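\documentclass[12pt]{article}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aps}{\mathrm{APS}}

\title{Almost-APS allocations in large markets\\ with unequal entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For additive agents with equal entitlements, the maximin share can be guaranteed up to a factor that tends to~1 as the number of agents grows. For arbitrary entitlements a standard benchmark is the anyprice share (APS), and the known guarantees are $3/5$ for goods and $1.733$ for chores.

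We determine when the APS ratio tends to~1 as the largest entitlement tends to~0. The only obstruction is arithmetic. For both goods and chores, the ratio tends to~1 unless almost all entitlement is concentrated near boundedly many multiples of a common unit. Conversely, whenever the entitlements are bounded multiples of a common unit, a constant gap remains, however many agents there are. With entitlements in ratio $2:3$ such a gap remains even for maximin shares. For chores we also improve the unconditional guarantee, to $3/2+o(1)$ when the largest entitlement tends to~0, and to $(1+\sqrt5)/2<1.619$ for all entitlements.
\end{abstract}

\section{Introduction}

A set $M=[m]$ of indivisible items is to be divided among a set $N=[n]$ of agents. Agent $i$ has an \emph{entitlement} $b_i>0$, where $\sum_i b_i=1$, and a nonnegative \textbf{additive} function $v_i$ on subsets of $M$. Either all items are \emph{goods} and $v_i$ measures value, or all items are \emph{chores} and $v_i$ measures cost. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$. We write $d_i=1/b_i$ and $\beta=\max_i b_i$, and informally call a market \emph{large} if $\beta$ is small.

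Our benchmark is the \emph{anyprice share} of Babaioff, Ezra and Feige~\cite{BEF}, in its fractional form.

\begin{definition}
For goods, $\aps_i$ is the largest $z$ for which some random bundle $B$ always has $v_i(B)\ge z$ and contains each item with probability at most $b_i$. For chores, $\aps_i$ is the smallest $z$ for which some random bundle $B$ always has $v_i(B)\le z$ and contains each item with probability at least $b_i$. We call such a $B$ a \emph{witness} of agent $i$.
\end{definition}

An allocation is \emph{$\rho$-APS} if every agent has $v_i(A_i)\ge\rho\cdot\aps_i$ (for goods), or $v_i(A_i)\le\rho\cdot\aps_i$ (for chores). When $d_i$ is an integer, one can also use the \emph{maximin share} $\mathrm{MMS}_i(d_i)$. This is the worth of the worst bundle in the best partition of $M$ into $d_i$ bundles. A uniformly random bundle of that partition contains each item with probability $b_i$, so the APS is the more demanding benchmark.

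\subsection{Our results, in context}

How well the APS can be approximated for arbitrary entitlements has been open since the notion was introduced. The best guarantees that we know of are $3/5$ for goods~\cite{BEF} and $1.733$ for chores~\cite{FH}.

For equal entitlements and the maximin share, large markets are now well understood. Feige and Grinberg~\cite{FG1} proved that the ratio tends to~1 if one may choose which agents to serve out of a slightly larger pool. The pool was then shown to be unnecessary~\cite{FG2,LLTWZ}. We study the corresponding question for arbitrary entitlements.

\begin{question}\label{q}
For which large markets can every agent be guaranteed her APS up to a factor of $1\pm o(1)$?
\end{question}

The answer depends on the following property of the entitlements.

\begin{definition}
An entitlement vector is \emph{$(K,\delta)$-commensurable} if for some unit $u>0$, the agents whose entitlement is not within $\delta u$ of one of $u,2u,\dots,Ku$ have total entitlement at most $\delta$.
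\end{definition}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $K$, and for every $\delta\in(0,1)$ there is $\beta_0>0$, with the following property. If $\beta\le\beta_0$ and the entitlements are not $(K,\delta)$-commensurable, then every instance with goods has a $(1-\eps)$-APS allocation, and every instance with chores has a $(1+\eps)$-APS allocation.
\end{theorem}

\begin{theorem}\label{thm:gap}
For every $K$ there are $\eps_K>0$ and $n_K$ with the following property. Let $n\ge n_K$, and let $b_1,\dots,b_n$ be proportional to integers from $[K]$. Then some instance with identical $v_i$ has no $(1-\eps_K)$-APS allocation as goods, and no $(1+\eps_K)$-APS allocation as chores.
\end{theorem}

Together these answer Question~\ref{q} in terms of the limiting distribution of entitlements. Let $\nu$ be a probability measure on $(0,\infty)$. A sequence of entitlement vectors has \emph{shape} $\nu$ if $\beta\to0$ and, after each vector is suitably rescaled, the entitlement of a random agent converges in distribution to $\nu$. Here agent $i$ is drawn with probability $b_i$. The sequence is \emph{asymptotically feasible} if for every $\eps>0$, all but finitely many of its vectors admit $(1\pm\eps)$-APS allocations for all additive $v_1,\dots,v_n$.

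\begin{corollary}\label{cor:shape}
For goods, and likewise for chores, every sequence of shape $\nu$ is asymptotically feasible if and only if $\nu$ is not supported on a set of the form $\{c,2c,\dots,Kc\}$.
\end{corollary}

For example, take two equally large groups of agents. If their entitlements are in ratio $1:\sqrt2$, the APS ratio tends to~1. If the ratio is $1:1$ or $2:3$, it does not. For equal entitlements the gap can be blamed on the benchmark, since it vanishes for the maximin share. For unequal entitlements it cannot, so the theorem of~\cite{FG2,LLTWZ} does not extend to them.

\begin{theorem}\label{thm:mms}
There is $\eps_0>0$ such that for every odd $\mu$, some instance with identical $v_i$, with $2\mu$ agents of entitlement $\frac1{4\mu}$ and $3\mu$ agents of entitlement $\frac1{6\mu}$, has the following property. In every allocation, some agent $i$ has $v_i(A_i)\le(1-\eps_0)\mathrm{MMS}_i(d_i)$, and some agent $j$ has $v_j(A_j)\ge(1+\eps_0)\mathrm{MMS}_j(d_j)$. The shares are the same for goods and for chores.
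\end{theorem}

For chores we also improve on $1.733$ with no arithmetic condition. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:threehalves}
For every $\eps>0$ there is $\beta_0>0$ such that every instance with chores and $\beta\le\beta_0$ has a $(3/2+\eps)$-APS allocation.
\end{theorem}

\begin{theorem}\label{thm:golden}
For all entitlements, every instance with chores has a $\varphi$-APS allocation.
\end{theorem}

All of these are existence results. We do not determine the optimal worst-case constants, and for goods we do not improve $3/5$ in commensurable markets.

\subsection{Overview of our proofs}

The positive results use the following standard normalization.

\begin{assumption}\label{ass}
Without loss of generality:
\begin{itemize}
\item $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for every agent $i$~\cite{BL,BK};
\item $\aps_i=1$, except for agents in a goods instance whose APS is $0$;
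\item for chores, the witness of agent $i$ contains each item with probability exactly $b_i$.
\end{itemize}
\end{assumption}

For the first point, sorting an agent's values does not change her APS. An allocation of the sorted instance becomes one of the original instance if the owners of positions $1,\dots,m$ (for chores, $m,\dots,1$) pick their favorite remaining item in turn. For the second, an agent whose APS for chores is $0$ can take everything. For the third, delete items from the witness at random. For chores it follows that
\begin{equation}\label{eq:facts}
v_i(1)\le1,\qquad v_i(M)\le d_i,\qquad |\{e:v_i(e)>1/2\}|\le d_i .
\end{equation}

{\bf Prefix loads.} Our starting point is the central idea of~\cite{FG1}. In a sorted instance an agent need not ask for specific items. She can ask for a few \emph{head} items by naming positions, and for a fraction of her \emph{tail} of small items. Requests are jointly feasible if the load on each prefix of $M$ is right. Fractional requests can be rounded with little loss, because it suffices to watch a sparse set of prefixes.

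{\bf Slack or prices.} The rounding fails to serve a small amount of entitlement. In~\cite{FG1} this loss is repaired by an exchange argument, and Theorem~\ref{thm:mms} shows that no such repair is possible here. Instead we try to convert an $\eps$ loss in value into slack at every prefix. If that is impossible, duality gives one price vector under which almost every agent is \emph{tight}: she gains almost nothing from the relaxation.

{\bf From prices to arithmetic.} A tight agent cannot profit from trading an item for one of similar value. This forces the prices to be close to a step function with boundedly many steps. By Diophantine approximation, we may replace the steps by integer weights $w$. The witness of each tight agent then almost always has the same weight $k_i$. Its expected weight is about $b_iw(M)$, so $b_i\approx k_i/w(M)$, and the entitlements are commensurable.

{\bf Unconditional bounds.} For chores and ratio $3/2$, tightness is so restrictive that a feasible set of requests can be written down directly. For Theorem~\ref{thm:golden} we build a nonincreasing price vector in an auction. When a later chore fetches a high price, all earlier chores are repriced to match it. This protects an agent who already holds a costly chore and cannot take a second one.

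\subsection{Related work}

Prefix loads, tail completion and rounding at checkpoints are taken from~\cite{FG1}. They have roots in the grouping method of Karmarkar and Karp~\cite{KK} and the slot rounding of Shmoys and Tardos~\cite{ST}. Ezra and Garbuz~\cite{EG} earlier used linear programming and head and tail structure to obtain share guarantees for almost all agents, or for a slightly relaxed benchmark. In our theorems every agent is served, and her share is computed with her full entitlement. For equal entitlements, the maximin ratio cannot converge to~1 faster than at rate $1/\log n$~\cite{FG3}.

The idea that generic entitlements can be easier than equal ones appears in the work of Babaioff, Nisan and Talgam-Cohen~\cite{BNT} on competitive equilibria. Replacing real weights by small integers through Diophantine approximation is a device of Frank and Tardos~\cite{FT}. Auctions in which a chore goes to the lowest bidder give a factor of $2$~\cite{BEF,LLW}, and our auction adds repricing and exit offers to them. The bound of $1.733$ in~\cite{FH} is obtained by picking sequences.

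Our negative examples use generic weights under which only designated bundles have the right sum, in the spirit of~\cite{KPW,FST}. For $K=1$, the example for Theorem~\ref{thm:gap} is close to the one that separates the APS from the maximin share in~\cite{BEF}.

\subsection{Technical details}

We begin in Section~\ref{sec:golden} with Theorem~\ref{thm:golden}, whose proof is independent of the rest. Section~\ref{sec:loads} establishes the alternative between slack and prices. Theorems~\ref{thm:main} and~\ref{thm:threehalves} are derived from it in Sections~\ref{sec:main} and~\ref{sec:threehalves}. Section~\ref{sec:gap} contains the negative examples, and Section~\ref{sec:end} proves Corollary~\ref{cor:shape}. The rounding lemma is proved in Appendix~\ref{app}. Throughout, $\log$ has base~2.

\section{$\varphi$-APS for chores}\label{sec:golden}

We may assume that all costs are positive, since a chore that is free for some agent can be given to her and removed. The restricted witnesses still have cost at most~1 and the same marginals, which is all that we use.

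\subsection{The auction}

Chores are allocated in the order $1,\dots,m$, and the first unallocated chore is \emph{pending}. Each allocated chore has a price. Agent $i$ is \emph{active} while the total price of her chores is less than $b_i$.

In a round, each active agent makes a positive \emph{offer}, labelled \emph{take} or \emph{exit}. The smallest offer wins, with exit offers preferred in a tie, and its size is the \emph{level} of the round. Every price below the level is raised to the level. If a take offer wins, its maker receives the pending chore, priced at the level. If an exit offer wins, nothing is allocated. An exit offer will only be made if winning it renders its maker inactive. So eventually either all chores are allocated or all agents are inactive.

The price of a chore is the largest level from the round of its allocation onwards. In particular, prices are nonincreasing along $M$.

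\subsection{The strategy}

Fix an agent, write $v$ for her costs, and measure prices in units of her entitlement. She plays in \emph{stages}. A stage has parameters $(E,U)$ and \emph{slope} $\sigma=E/U$. It begins at a chore $s$ with $v(s)\le\varphi U$, when her chores have total price at least $1-E$. The first stage has $E=U=s=1$. Below, $e$ is the pending chore.

\begin{enumerate}
\item She offers to take at $\min\{E,\sigma v(e)\}$ until she wins a chore $x$. Let $\xi=v(x)$.
\item If $\xi\ge U$, she is now inactive. If $\xi\le\varphi U/2$, she continues as in rule~1 for as long as she is active.
\item If $\varphi U/2<\xi<U$, let $C=\varphi U-\xi$. Let $s'>x$ be the first chore of cost at most $C$, or $m+1$ if there is none. While $e<s'$ she offers to exit at $E$. Suppose that she is still active when $s'$ becomes pending. Then the price $\pi$ of $x$ satisfies $\sigma\xi\le\pi<E$, and she begins a new stage with parameters $(E-\pi,\,C/\varphi)$.
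\end{enumerate}

\begin{lemma}\label{lem:stage}
Consider a stage $(E,U)$ that begins at $s$, and the end of any round in which the agent made an offer in this or a later stage. Since the stage began, her offers have been at most $E$, and she has won chores of total cost at most $\varphi U$. Moreover, there is $f:\{s,\dots,m\}\to\mathbb R_{\ge0}$ such that:
\begin{enumerate}
\item[(a)] $f$ is at least the price on allocated chores, and is positive on the pending chore, if any;
\item[(b)] $f(e)\le\varphi\sigma v(e)$ for all $e$;
\item[(c)] $f(B)\le E$ for every $B\subseteq\{s,\dots,m\}$ with $v(B)\le U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $s$. The bound on offers is immediate. If she wins only one chore, it costs at most $v(s)\le\varphi U$. If $\xi\le\varphi U/2$, two chores cost at most $\varphi U$. If in this case she wins three or more, those before the last cost less than $U$ in total, as she was still active. The last then costs less than $U/2$, and $3/2<\varphi$. Under rule~3 her cost is at most $\xi+\varphi\cdot C/\varphi=\varphi U$, by induction.

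Suppose that all her offers so far were made under rules 1 and~2 of this stage. They are nonincreasing and bound the levels, so $f=\min\{E,\sigma v\}$ satisfies (a)--(c).

Otherwise rule~3 is in force. Let $\pi$ be the current price of $x$, so that $E/2<\sigma\xi\le\pi\le E$. Levels in later stages are below $E/2$, so this agrees with the $\pi$ of rule~3 if a new stage has begun. Put $\sigma'=(E-\pi)\varphi/C$. For $s\le e<s'$ define
\[
f(e)=\max\big\{\pi,\ \min\{E,\sigma v(e)\}\big\}.
\]
For $e\ge s'$, use the function given by induction if she has made an offer in the new stage, and use $\min\{E-\pi,\sigma'v(e)\}$ otherwise. Either way, on $\{s',\dots,m\}$ we have
\begin{equation}\label{eq:sub}
f\le\varphi\sigma'v,\qquad\text{and}\qquad f(B)\le E-\pi\ \text{ whenever }\ v(B)\le C/\varphi .
\end{equation}

For (a), a chore from $x$ onwards has price at most $\pi$. The price of a chore $e<x$ is the larger of $\pi$ and the levels reached between the allocations of $e$ and of $x$. Those levels are at most $\min\{E,\sigma v(e)\}$. If $\pi<E$, then $f$ is positive on the pending chore. If $\pi=E$, then the last round had level $E$, equal to her exit offer. So an exit offer won, the pending chore still precedes $s'$, and $f$ is positive on it.

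For (b), note that $C>(\varphi-1)U=U/\varphi$. A chore $e<s'$ costs more than $C$, so $f(e)\le E<\varphi\sigma v(e)$. Next, $\varphi\xi>\varphi^2U/2>U$, and this is equivalent to $\varphi^2(U-\xi)<\varphi U-\xi$. Hence
\[
\varphi\sigma'\le\sigma\cdot\frac{\varphi^2(U-\xi)}{\varphi U-\xi}<\sigma,
\]
and \eqref{eq:sub} gives $f\le\sigma v$ on $\{s',\dots,m\}$.

For (c), let $v(B)\le U$. As $C>U/2$, at most one chore of $B$ precedes $s'$. If $f\le\sigma v$ on all of $B$, we are done. Otherwise $B$ has a chore $e<s'$ with $f(e)=\pi$. The rest of $B$ costs less than $U-C$, and $U-C<C/\varphi$ because $\varphi C>U$. By \eqref{eq:sub}, $f(B)\le\pi+(E-\pi)=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Let every agent follow the strategy. By Lemma~\ref{lem:stage}, nobody's cost exceeds $\varphi$. Suppose that the auction ends with a chore pending. Then all agents are inactive, so the prices sum to at least $\sum_ib_i=1$.

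Let $i$ be an agent who made an offer in the last round, let $f$ be the function of her first stage, and let $B$ be her witness. By (a), the prices sum to strictly less than $b_if(M)$. By (c), $b_if(M)=\E f(B)\le1$. This is a contradiction.
\end{proof}

\section{Prefix loads, slack and prices}\label{sec:loads}

Fix an integer $q\ge4$. The \emph{head} of agent $i$ is the prefix $[h_i]$ of items with $v_i(e)\ge1/q$. The remaining items form her \emph{tail}, and $T_i$ denotes their total worth. For a goods agent with $\aps_i=0$ we put $h_i=0$.

For chores, $h_i\le qd_i$ by \eqref{eq:facts}. For goods, $h_i<(q+1)d_i$, since otherwise $q+1$ random head items would show that $\aps_i>1$. Having noted this, we cap the values of goods at~1, which preserves heads and witnesses.

\subsection{Tokens and plans}

The two statements of this subsection are variants of lemmas in~\cite{FG1}. A \emph{token} is a position in $M$ held by an agent. Positions may repeat.

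\begin{observation}\label{obs:tokens}
For goods, if every prefix $[\ell]$ contains at most $\ell$ tokens, some allocation gives each agent at least the value of her tokens. For chores, if every prefix $[\ell]$ contains at least $\ell$ tokens, some allocation gives each agent at most the cost of her tokens.
\end{observation}

\begin{proof}
Sort the tokens by position, and give item $k$ to the holder of the $k$th token. That token has position at least $k$ for goods, and at most $k$ for chores. Leftover goods are allocated arbitrarily.
\end{proof}

\begin{definition}
A \emph{plan} of agent $i$ is a pair $(H,\tau)$, where $H$ is a multiset of head positions and $\tau\ge0$ is a \emph{tail rate}. Its \emph{worth} is $v_i(H)+\tau T_i$. Its \emph{load} on the prefix $[\ell]$ is $|H\cap[\ell]|+\tau(\ell-h_i)_+$.
\end{definition}

\begin{lemma}[Tail completion]\label{lem:tail}
Give each agent one plan. For goods, if the total load on every $[\ell]$ is at most $\ell$, some allocation gives each agent at least the worth of her plan minus $1/q$. For chores, if the total load on every $[\ell]$ is at least $\ell$, some allocation gives each agent at most the worth of her plan plus $1/q$.
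\end{lemma}

\begin{proof}
Make $H$ into tokens. Add tokens in the tail so that, for every $k$, the first $k$ tail positions hold $t_k$ of them, where $t_k=\lfloor\tau k\rfloor$ for goods and $t_k=\lceil\tau k\rceil$ for chores. With $v_i(m+1)=0$, the new tokens have total worth
\[
\sum_k t_k\big(v_i(h_i+k)-v_i(h_i+k+1)\big).
\]
Replacing $t_k$ by $\tau k$ turns this sum into $\tau T_i$, and changes it by at most $v_i(h_i+1)<1/q$. Now apply Observation~\ref{obs:tokens}.
\end{proof}

\subsection{Menus}

For chores we fix an additional parameter $\rho\in[1,3/2]$.

\begin{definition}
For goods, the \emph{menu} of agent $i$ consists of the plans with $|H|\le q$ and worth at least $1-1/q$. If $\aps_i=0$, it consists of the empty plan. For chores, the menu consists of the plans with $\tau\le3qb_i$ and worth at most $\rho+2/q$. Such plans have $|H|\le2q$.
\end{definition}

For each $H$ only one tail rate matters, the smallest for goods and the largest for chores. So we may treat menus as finite.

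\begin{lemma}[Witness plans]\label{lem:witness}
Every agent with $\aps_i=1$ has a random plan $(H,\tau)$ in her menu, where $H$ is a set of at most $q$ head items, such that:
\begin{itemize}
\item for goods, the worth is at least $1$, $\Pr[e\in H]\le b_i$ for all $e$, and $\E\tau\le b_i$;
\item for chores, the worth is at most $1+1/q$, $\Pr[e\in H]=b_i$ for all $e\le h_i$, and $\E\tau\ge(1+1/q)b_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be her witness. For goods, shrink it to an inclusion-minimal bundle of value at least~1. Put $H=B\cap[h_i]$, so that $|H|\le q$, and let $Y=v_i(B\setminus H)$.

For goods take $\tau=Y/T_i$, or $\tau=0$ if $T_i=0$. For chores with $T_i<d_i/(2q)$, take $\tau=2b_i$, so that $\tau T_i<1/q$. For other chores agents take $\tau=(Y+1/q)/T_i\le3qb_i$. Then $\E\tau=b_i+1/(qT_i)\ge(1+1/q)b_i$, because $T_i\le d_i$.
\end{proof}

\subsection{Rounding}

A \emph{fractional solution} gives each agent a distribution over her menu, and its load is the expected total load. Fix $\eta$, and assume that
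\begin{equation}\label{eq:params}
0<\eta\le(200q)^{-2}\qquad\text{and}\qquad\beta\le\eta^3 .
\end{equation}
The \emph{checkpoints} are $m$ and the integers $\lceil(1+\eta)^s\rceil\le m$, for $s=0,1,2,\dots$. Agent $i$ is in \emph{class} $j$ if $2^{-j-1}<b_i\le2^{-j}$. Let $R_j=\lfloor(j+q+4)/\eta\rfloor$.

\begin{lemma}[Rounding]\label{lem:round}
Under \eqref{eq:params} the following hold.
\begin{enumerate}
\item[(a)] A set with at most $R_j$ agents from each class $j$ has total entitlement at most $\eta/(4q)$.
\item[(b)] Every $\ell\in[m]$ has checkpoints $g\le\ell\le g'$ with $\ell\le(1+\eta)g$ and $g'\le(1+\eta)\ell$.
\item[(c)] Every fractional solution for a set of agents can be replaced by one with the same load at every checkpoint, in which at most $R_j$ agents of each class $j$ use more than one plan.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:round} in Appendix~\ref{app}, and use it to obtain the main tool of the paper.

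\begin{definition}
A \emph{price vector} is a nonincreasing $p:M\to\mathbb R_{\ge0}$ with $p(M)=1$. Let $P_i$ be the price of the tail of agent $i$. The \emph{price} of her plan $(H,\tau)$ is $p(H)+\tau P_i$. For $\zeta\in(0,1)$, she is \emph{$\zeta$-tight} if every plan in her menu has price at least $(1-\zeta)b_i$ (for goods), or at most $(1+\zeta)b_i$ (for chores).
\end{definition}

\begin{proposition}[Slack or prices]\label{prop:alt}
Assume \eqref{eq:params}, and let $\zeta\in(0,1)$. Suppose that there is no $(1-2/q)$-APS allocation (for goods), or no $(\rho+3/q)$-APS allocation (for chores). Then under some price vector, the agents who are not $\zeta$-tight have total entitlement at most $5\eta/\zeta$.
\end{proposition}

\begin{proof}
For a distribution $\lambda$ on $[m]$, the formula $p(e)=\sum_{\ell\ge e}\lambda_\ell/\ell$ defines a price vector. A plan with loads $L(\ell)$ has price $\sum_\ell\lambda_\ell L(\ell)/\ell$ under it.

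{\bf Goods.} Suppose that some fractional solution has load at most $(1-2\eta)\ell$ on every $[\ell]$. Round it by Lemma~\ref{lem:round}(c). Loads are nondecreasing in $\ell$, so by (b) the agents who use a single plan have total load at most $(1-2\eta)(1+\eta)\ell\le(1-\eta)\ell$.

Consider any other agent $i$ and her witness plan. The set $H$ has an item $e\le d_i/3$ with probability at most $1/3$, and $\tau>2b_i$ with probability at most $1/2$. Give her an outcome in which neither happens. Its load is at most $3qb_i\ell+2b_i\ell\le4qb_i\ell$. By (a), these agents add at most $\eta\ell$ in total. Lemma~\ref{lem:tail} now gives a $(1-2/q)$-APS allocation, a contradiction.

So no such fractional solution exists. By the minimax theorem, some price vector has $\sum_ic_i>1-2\eta$, where $c_i$ is the lowest price in the menu of $i$. Witness plans show that $c_i\le b_i$. Hence the agents with $c_i<(1-\zeta)b_i$ have total entitlement at most $2\eta/\zeta$.

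{\bf Chores.} Reserve $2qR_j$ agents from each class $j$, or the entire class if it is smaller. By (a), the reserved agents have total entitlement at most $\eta$. Let $N'$ be the set of the other agents.

Suppose that some fractional solution for $N'$ has load at least $(1+3\eta)\ell$ on every $[\ell]$. After rounding, its load is at least $(1+3\eta)\ell/(1+\eta)\ge(1+\eta)\ell$. Give the empty plan to each agent $i$ who uses several plans. This lowers the load by at most $2q+3qb_i\ell$ for each of them. The terms $3qb_i\ell$ sum to at most $\eta\ell$, by (a). The terms $2q$ sum to at most the number of reserved agents, and we cancel them by giving each reserved agent one token at position~1. The construction of Lemma~\ref{lem:tail}, with these extra tokens, gives a $(\rho+3/q)$-APS allocation, a contradiction.

So by the minimax theorem, some price vector has $\sum_{i\in N'}c_i<1+3\eta$, where $c_i$ is now the highest price in the menu. Witness plans show that $c_i\ge b_i$, and $\sum_{i\in N'}(c_i-b_i)<4\eta$. Hence the agents who are reserved or not $\zeta$-tight have total entitlement at most $\eta+4\eta/\zeta\le5\eta/\zeta$.
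\end{proof}

\section{$(1\pm\eps)$-APS for incommensurable entitlements}\label{sec:main}

Put $r=\lfloor q\log q\rfloor+1$ and $K=3q(4q)^r$.

\begin{theorem}[Theorem~\ref{thm:main} restated]\label{thm:mainq}
Let $q\ge4$ and $\delta\in(0,1)$, and put $\eta=\delta^2/(130qK)$. Suppose that $\beta\le\eta^3$ and the entitlements are not $(K,\delta)$-commensurable. Then there is a $(1-2/q)$-APS allocation for goods, and a $(1+3/q)$-APS allocation for chores.
\end{theorem}

\subsection{Tight agents see few prices}

\begin{lemma}\label{lem:rigid}
Let agent $i$ be $\zeta$-tight under $p$, and let $(H,\tau)$ be her witness plan. There is $\bar p:M\to\mathbb R_{\ge0}$ that vanishes on her tail and takes at most $r$ nonzero values, such that
\[
\|p-\bar p\|_1\le q\zeta\qquad\text{and}\qquad\E\,|p(H)-b_i|\le3q\zeta b_i .
\]
In particular, $P_i\le q\zeta$.
\end{lemma}

\begin{proof}
Split the head into \emph{blocks}, according to which interval $[(1+1/q)^s/q,\,(1+1/q)^{s+1}/q)$ contains $v_i(e)$. Head values lie in $[1/q,1]$ and $\log(1+1/q)\ge1/q$, so there are at most $r$ blocks. For a head item $e$, let $\bar p(e)$ be the price of the last item of its block for goods, and of the first item for chores. Let $\Delta=\sum_{e\le h_i}|p(e)-\bar p(e)|$, so that $\|p-\bar p\|_1=\Delta+P_i$.

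For goods, move each item of $H$ to the end of its block and multiply $\tau$ by $1-1/q$. The worth remains at least $1-1/q$, so tightness gives
\begin{equation}\label{eq:tg}
\bar p(H)+(1-1/q)\tau P_i\ge(1-\zeta)b_i .
\end{equation}
Take expectations and use $\bar p(M)=1-P_i-\Delta$. This gives $\Delta+P_i/q\le\zeta$, and hence $\Delta+P_i\le q\zeta$. Since $p\ge\bar p$, inequality \eqref{eq:tg} also gives $\E(b_i-p(H))_+\le(q+1)\zeta b_i$. As $\E p(H)\le b_i$, we get $\E|p(H)-b_i|\le2(q+1)\zeta b_i$.

For chores, move each item of $H$ to the start of its block. The worth grows by at most $1/q$, so the plan stays in the menu and
\[
\bar p(H)+\tau P_i\le(1+\zeta)b_i .
\]
Take expectations and use $\bar p(M)=1-P_i+\Delta$. Again $\Delta+P_i/q\le\zeta$. Moreover, $p(H)\le(1+\zeta)b_i$ always, and $\E p(H)=(1-P_i)b_i\ge(1-q\zeta)b_i$. Hence $\E|p(H)-b_i|\le(q+2)\zeta b_i$.
\end{proof}

\subsection{A common unit}

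We use Dirichlet's theorem on simultaneous approximation. It states that for reals $\alpha_1,\dots,\alpha_r$ and a positive integer $A$, there is an integer $1\le Q\le A^r$ such that every $Q\alpha_k$ is within $1/A$ of an integer.

\begin{lemma}\label{lem:unit}
Let $\delta\in(0,1)$ and $\zeta=\delta/(26qK)$. For every price vector there is $u>0$ such that each $\zeta$-tight agent $i$ has $|b_i-k_iu|\le\delta u$ for some $k_i\in[K]$.
\end{lemma}

\begin{proof}
We may assume that some agent is tight. Let $a$ be a tight agent of largest entitlement, and let $\bar p$ be \emph{her} function from Lemma~\ref{lem:rigid}. Let $i$ be any tight agent, and let $H$ be the head set of the witness plan of $i$. Since $H$ contains each item with probability at most $b_i$,
\begin{equation}\label{eq:conc}
\E\,|\bar p(H)-b_i|\le\E\,|p(H)-b_i|+b_i\|p-\bar p\|_1\le4q\zeta b_i .
\end{equation}

{\bf The entitlements are comparable.} By \eqref{eq:conc}, $\Pr[\bar p(H)=0]\le4q\zeta\le1/2$. So $H$ meets $[h_a]$ with probability at least $1/2$. That probability is at most $b_ih_a\le(q+1)b_i/b_a$. Therefore $b_a/(3q)\le b_i\le b_a$.

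{\bf Integer weights.} Apply Dirichlet's theorem with $A=4q$ to the nonzero values of $3q\bar p/b_a$. Put $s=3qQ/b_a$, and let $w(e)$ be the integer nearest to $s\bar p(e)$. Neither $s$ nor $w$ depends on $i$. We have
\[
|w(e)-s\bar p(e)|\le\frac1{4q}\qquad\text{and}\qquad0\le w(e)\le2s\bar p(e).
\]
Put $X=s\bar p(H)$ and $\mu=sb_i$. Then $1\le\mu\le K$ and $|w(H)-X|\le1/4$. By \eqref{eq:conc}, $\E|X-\mu|\le4q\zeta K<1/4$.

{\bf The weight of $H$ is almost constant.} The event $|X-\mu|<1/4$ has positive probability. On it, the integer $w(H)$ is at distance less than $1/2$ from $\mu$, so it equals a fixed $k_i\in[K]$. Outside this event,
\[
|w(H)-k_i|\le\tfrac14+|X-\mu|+\tfrac12\le4|X-\mu| .
\]
Hence $|\E w(H)-k_i|\le16q\zeta K$.

{\bf Its mean is almost $b_iw(M)$.} Using $\bar p(M)\le1+q\zeta$ and \eqref{eq:conc},
\begin{align*}
0\le b_iw(M)-\E w(H)&=\sum_ew(e)\big(b_i-\Pr[e\in H]\big)\\
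&\le2s\big(b_i\bar p(M)-\E\bar p(H)\big)\le10q\zeta\mu\le10q\zeta K .
\end{align*}
Altogether $|b_iw(M)-k_i|\le26q\zeta K=\delta$. In particular $w(M)>0$, and $u=1/w(M)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainq}]
Take $\rho=1$ and $\zeta=\delta/(26qK)$. Then $5\eta/\zeta=\delta$, and \eqref{eq:params} holds. If the allocation does not exist, Proposition~\ref{prop:alt} gives prices under which the agents who are not $\zeta$-tight have total entitlement at most $\delta$. By Lemma~\ref{lem:unit}, the entitlements are then $(K,\delta)$-commensurable.
\end{proof}

\section{$(3/2+\eps)$-APS for chores in large markets}\label{sec:threehalves}

We now prove Theorem~\ref{thm:threehalves}. Take $\rho=3/2$, an integer $q\ge\max\{4,3/\eps\}$, and
\[
\gamma=\min\Big\{\frac{\eps}{11},\frac1{100}\Big\},\qquad\zeta=\frac{\gamma}{8q},\qquad\eta=\min\Big\{\frac{\gamma\zeta}5,\frac1{(200q)^2}\Big\},\qquad\beta_0=\eta^3 .
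\]
By Proposition~\ref{prop:alt}, we may assume that under some price vector $p$, the set $G$ of $\zeta$-tight agents has total entitlement at least $1-\gamma$. Put $D=1/p(1)$, and let $t_i$ be the number of chores that cost agent $i$ more than $3/4$.

\subsection{The structure of tight agents}

\begin{lemma}\label{lem:giants}
Every $i\in G$ has $(1-\gamma)D\le d_i\le(1+\gamma)D$ and $t_i\ge(1-\gamma)d_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, $P_i\le q\zeta<1$, so chore~1 is in her head. The plan $(\{1\},0)$ is in her menu. Hence $p(1)\le(1+\zeta)b_i$, that is, $d_i\le(1+\zeta)D$.

Suppose that $e=\lfloor d_i\rfloor+1$ is in her head. It costs at most $1/2$ by \eqref{eq:facts}, so her witness plan stays in the menu when $e$ is added to it. The expected price is then at least $b_i+p(e)$, which gives $p(e)\le\zeta b_i$. As $h_i\le qd_i$, the head chores beyond $d_i$ have total price at most $q\zeta$. The same bound holds for the tail. So the chores $e\le d_i$ have total price at least $1-2q\zeta$, and $d_i\ge(1-2q\zeta)D$.

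If $e>t_i$ is a head chore, then $(\{e,e\},0)$ is in her menu, so $p(e)\le(1+\zeta)b_i/2$. Summing prices over $e\le d_i$ gives
\[
1-2q\zeta\le(1+\zeta)b_i\Big(t_i+\frac{d_i-t_i}2\Big)+q\zeta .
\]
Thus $(1+t_ib_i)/2\ge1-4q\zeta$, which is $t_i\ge(1-\gamma)d_i$.
\end{proof}

Since $d_i\ge1/\beta$, the lemma gives $\gamma D\ge1$. It also gives $|G|\ge(1-\gamma)^2D\ge(1-2\gamma)D$. Put
\[
\ell_0=\lceil(1-2\gamma)D\rceil\le|G|\qquad\text{and}\qquad\ell_1=\lceil(1+4\gamma)D\rceil,
\]
so that $\ell_1-\ell_0\le7\gamma D$.

Let $i\in G$. With probability $t_ib_i$ her witness contains a chore of cost above $3/4$, and then it contains no other chore of cost above $1/4$. Otherwise it contains at most three such chores. So at most $t_i+3(d_i-t_i)\le(1+2\gamma)d_i\le\ell_1$ chores cost her more than $1/4$. Therefore
\begin{equation}\label{eq:late}
v_i(e)\le\frac14\ \text{ for }e>\ell_1,\qquad\text{and}\qquad\sum_{e>\ell_1}v_i(e)\le d_i-\frac34t_i\le\frac{(1+5\gamma)D}4 .
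\end{equation}

\subsection{An explicit choice of tokens}

Let $G_1$ consist of the $\ell_1-\ell_0$ agents of $G$ with the smallest $d_i$. Let $G_2=G\setminus G_1$ and $g=|G_2|\ge(1-9\gamma)D$. We hand out tokens as follows, discarding positions beyond $m$.

\begin{itemize}
\item An agent of $G_1$, or an agent outside $G$ with $\ell_1\le2d_i$, gets tokens at $1$ and $\lfloor d_i\rfloor+1$. By \eqref{eq:facts} they cost at most $3/2$.
\item An agent outside $G$ with $\ell_1>2d_i$ gets $\lceil b_i\ell_1\rceil$ tokens at $\ell_0$. Since $v_i(\ell_0)\le d_i/\ell_0$, they cost at most $(\ell_1+d_i)/\ell_0\le\frac32\ell_1/\ell_0\le\frac32+11\gamma$.
\item An agent of $G_2$ gets a token at $1$, and tokens at $\ell_1+1+kg$ for $k=0,1,2,\dots$. For $k\ge1$, such a token costs at most the average of the $g$ chores before it. By \eqref{eq:late}, her total is at most $1+\frac14+\frac{1+5\gamma}{4(1-9\gamma)}\le\frac32+4\gamma$.
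\end{itemize}

It remains to check that each prefix $[\ell]$ contains at least $\ell$ tokens. For $\ell\le\ell_0$, the $|G|$ tokens at position~1 suffice.

Let $\ell_0<\ell\le\ell_1$. If $\ell\le d_i$ for all $i\in G_2$, then every agent $i$ has at least $b_i\ell$ tokens in $[\ell]$. Here we use that $\ell_1\le2d_i$ for $i\in G_1$. Summing over the agents gives at least $\ell$ tokens. Otherwise $\ell>d_i$ for all $i\in G_1$, and $[\ell]$ contains at least $|G|+|G_1|\ge\ell_1$ tokens.

Finally, let $\ell>\ell_1$. Again $\ell>d_i$ for all $i\in G_1$, so there are at least $\ell_1+g\lceil(\ell-\ell_1)/g\rceil\ge\ell$ tokens. Observation~\ref{obs:tokens} completes the proof of Theorem~\ref{thm:threehalves}.\qed

\section{Commensurable entitlements}\label{sec:gap}

Both examples rest on the following observation.

\begin{observation}\label{obs:generic}
Let $\mathcal S$ be a family of subsets of a finite set $Z$, and let $a^0\in\mathbb R^Z_{>0}$. There is $a\in\mathbb R^Z_{>0}$ with $a(S)=a^0(S)$ for all $S\in\mathcal S$, such that every $x\in\mathbb Z^Z$ with $a\cdot x\in\mathbb Z$ lies in the real span of the indicator vectors of $\mathcal S$.
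\end{observation}

\begin{proof}
If $x$ is outside the span, then $a\cdot x$ is not constant on the affine space defined by the equalities. So only countably many hyperplanes of that space are excluded, and they do not cover a neighborhood of $a^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $t=2K+4$ and $\mu=2K+1$. Apply Observation~\ref{obs:generic} to the edges of the complete graph on $t$ vertices, with $\mathcal S$ the family of its $t$ stars and $a^0\equiv1/(t-1)$. Every star then has weight~1.

Write $b_i=k_i/W$ with $k_i\in[K]$ and $W=\sum_ik_i$. Assume that $n\ge n_K=\mu t/2+K$. The items are $\mu$ copies of each edge, called the \emph{core}, and $W-\mu t/2\ge K$ \emph{unit items} of weight~1. The core weighs $\mu t/2$, so the total weight is $W$. Every $v_i$ is the weight.

{\bf The shares.} Make $k_i$ independent draws. Each draw is a uniformly random star with probability $\mu t/(2W)$, and a unit otherwise. Realize the resulting multiset by uniformly random distinct copies, of which there are enough. This bundle has weight exactly $k_i$, and contains each item with probability $k_i/W$. So $\aps_i\ge k_i$ for goods, and $\aps_i\le k_i$ for chores.

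{\bf No allocation is exact.} Suppose that $v_i(A_i)=k_i$ for all $i$. The core part $x$ of a bundle has integer weight at most $K$. Hence $x_{uv}=y_u+y_v$ for some real $y$, and $\sum_uy_u\le K$. Since $2y_u=x_{uv}+x_{uw}-x_{vw}$, either all $y_u$ are integers or all are halves of odd integers.

In the second case, the two smallest $y_u$ have a nonnegative sum, so each of the others is at least $1/2$. This gives $\sum_uy_u\ge(t-2)/2>K$, which is impossible. So $y$ is integral. Summing over all bundles gives integers $Y_u$ with $Y_u+Y_v=\mu$ for all $u\ne v$. Then $2Y_u=\mu$, although $\mu$ is odd.

{\bf The gap.} The core is a finite set that depends only on $K$. So for some $g=g(K)\in(0,1)$, every bundle weight is either an integer or at distance at least $g$ from all integers. The differences $v_i(A_i)-k_i$ sum to zero and are not all zero. Hence one of them is at most $-g$ and another is at least $g$. Take $\eps_K=g/(2K)$.
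\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mms}]
Apply Observation~\ref{obs:generic} to the cells of a $4\times6$ table, with $\mathcal S$ the rows and columns and $a^0\equiv1/2$. Rows weigh~3 and columns weigh~2. The items are $\mu$ copies of each cell, of total weight $12\mu$. The partitions into rows and into columns show that $\mathrm{MMS}(4\mu)=3$ and $\mathrm{MMS}(6\mu)=2$, for goods and for chores. The shares of the agents sum to $12\mu$.

A bundle $x$ of integer weight satisfies $x_{jk}=y_j+z_k$ for some real $y,z$. After a shift we may assume that $\min_jy_j=0$, and then $y$ and $z$ are nonnegative integer vectors. The weight of $x$ is $3\sum_jy_j+2\sum_kz_k$. So a bundle of weight~3 is a row, and a bundle of weight~2 is a column.

Suppose that every agent gets exactly her share, with row $j$ used $Y_j$ times and column $k$ used $Z_k$ times. Then $Y_j+Z_k=\mu$ for all $j,k$, so the four $Y_j$ are equal. But their sum is $2\mu$, which is not divisible by~4.

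Only finitely many multisets of cells weigh at most~4. So a bundle whose weight differs from a share differs from it by at least some $g>0$ that is independent of $\mu$. The differences sum to zero, so both signs occur, and $\eps_0=g/3$ works.
\end{proof}

\section{Concluding thoughts}\label{sec:end}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Suppose that $\nu$ is supported on $\{c,\dots,Kc\}$, with mass $\nu_k$ at $kc$. For $j\to\infty$, take $\lfloor j\nu_k/k\rfloor$ agents with entitlement proportional to $k$, for each $k\in[K]$. This sequence has shape $\nu$, and by Theorem~\ref{thm:gap} it is not asymptotically feasible.

Conversely, suppose that some sequence of shape $\nu$ is not asymptotically feasible. By Theorem~\ref{thm:main}, there are a fixed $K$ and a subsequence whose vectors are $(K,\delta_j)$-commensurable, with $\delta_j\to0$. Let $u_j$ be their units after rescaling, and pass to a further subsequence with $u_j\to c\in[0,\infty]$. With probability tending to~1, the rescaled entitlement of a random agent is within $\delta_ju_j$ of $\{u_j,\dots,Ku_j\}$. Since $\nu$ is a probability measure on $(0,\infty)$, we get $0<c<\infty$, and $\nu$ is supported on $\{c,\dots,Kc\}$.
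\end{proof}

Theorem~\ref{thm:mainq} also gives explicit rates. Here is one example.

\begin{corollary}
If $b_i$ is proportional to $i$, then for both goods and chores there is an allocation that meets every agent's APS up to a factor of $1\pm O\big((\log\log n)^2/\log n\big)$.
\end{corollary}

\begin{proof}
Take $\delta=1/(32K)$ and $n\ge8K$. The entitlements are spaced $\beta/n$ apart, and $\beta\le2/n$. If an interval $[(k-\delta)u,(k+\delta)u]$ contains one of them, then $u\le2\beta$, so it contains at most $4\delta n+1$ of them. The $K$ intervals thus hold total entitlement at most $K(8\delta+2/n)\le1/2$. So the entitlements are not $(K,\delta)$-commensurable.

The condition $\beta\le\eta^3$ holds once $n\ge K^{O(1)}$, and $\log K=O(q\log^2q)$. We may therefore take $q=\Omega(\log n/(\log\log n)^2)$.
\end{proof}

Several questions remain. We do not know the size of the limiting gap in commensurable markets, and for goods we have no bound there beyond $3/5$. For chores, it is natural to ask whether $3/2$ can be guaranteed for all entitlements. Finally, the maximin ratio tends to~1 for equal entitlements but not for the ratio $2:3$. It would be interesting to determine exactly which commensurable entitlements allow it to tend to~1.

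\begin{thebibliography}{99}

\bibitem{BEF} M.~Babaioff, T.~Ezra and U.~Feige. Fair-share allocations for agents with arbitrary entitlements. In \emph{EC}, 2021.

\bibitem{BNT} M.~Babaioff, N.~Nisan and I.~Talgam-Cohen. Competitive equilibrium with indivisible goods and generic budgets. \emph{Mathematics of Operations Research}, 46(1), 2021.

\bibitem{BK} S.~Barman and S.~K.~Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 8(1), 2020.

\bibitem{BL} S.~Bouveret and M.~Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 30(2), 2016.

\bibitem{EG} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.

\bibitem{FG1} U.~Feige and V.~Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026.

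\bibitem{FG2} U.~Feige and V.~Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.

\bibitem{FG3} U.~Feige and V.~Grinberg. Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238, 2026.

\bibitem{FH} U.~Feige and X.~Huang. On picking sequences for chores. In \emph{EC}, 2023.

\bibitem{FST} U.~Feige, A.~Sapir and L.~Tauber. A tight negative example for MMS fair allocations. In \emph{WINE}, 2021.

\bibitem{FT} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1), 1987.

\bibitem{KK} N.~Karmarkar and R.~M.~Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{FOCS}, 1982.

\bibitem{KPW} D.~Kurokawa, A.~D.~Procaccia and J.~Wang. Fair enough: guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 2018.

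\bibitem{LLW} B.~Li, Y.~Li and X.~Wu. Almost (weighted) proportional allocations for indivisible chores. In \emph{WWW}, 2022.

\bibitem{LLTWZ} Z.~Lin, S.~Liu, B.~Tao, X.~Wu and Y.~Zhang. $(1-\eps)$-MMS allocations. arXiv:2611.33052, 2026.

\bibitem{ST} D.~B.~Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}

\appendix

\section{Proof of the rounding lemma}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
(a) Only classes $j\ge j_0=\lfloor\log(1/\beta)\rfloor$ can be nonempty. So the total entitlement in question is at most
\[
\sum_{j\ge j_0}2^{-j}R_j\le\frac{2^{1-j_0}(j_0+q+5)}{\eta}\le\frac{4\beta\big(\log(1/\beta)+q+5\big)}{\eta}.
\]
The right side increases with $\beta$, so it is at most $4\eta^2(3\log(1/\eta)+q+5)$. Using $\log(1/\eta)\le2/\sqrt\eta$ and $\sqrt\eta\le1/(200q)$, we get
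\[
16q\eta\big(3\log(1/\eta)+q+5\big)\le96q\sqrt\eta+16q(q+5)\eta\le1 .
\]
This proves the bound $\eta/(4q)$.

(b) For $g$, take $\lceil(1+\eta)^s\rceil$ with $s$ maximal subject to $(1+\eta)^s\le\ell$. For $g'$, take the smaller of $m$ and $\lceil(1+\eta)^s\rceil$, with $s\ge0$ minimal subject to $(1+\eta)^s>\ell-1$. Then $g'\ge\ell$. If $s=0$ then $g'=\ell=1$, and otherwise $g'<(1+\eta)(\ell-1)+1\le(1+\eta)\ell$.

(c) We treat each class $j$ separately. All its agents have $h_i\le X_j=(q+1)2^{j+1}$. So for $\ell\ge X_j$ the load of the class is an affine function of $\ell$, whose slope is the total expected tail rate.

Consider the polytope of fractional solutions for the class that agree with the given one in the following quantities: the total expected tail rate, the load at each checkpoint below $X_j$, and the load at the first checkpoint that is at least $X_j$, if there is one. Every point of this polytope agrees with the given solution at all checkpoints. Since $\log(1+\eta)\ge\eta$, the number of these equalities is at most
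\[
\log_{1+\eta}X_j+3\le\frac{j+1+\log(q+1)}{\eta}+3\le\frac{j+q+4}{\eta},
\]
and hence at most $R_j$.

The only other equalities are one per agent, saying that her probabilities sum to~1. If $n_j$ agents take part, a vertex of the polytope therefore has at most $n_j+R_j$ positive coordinates. Each agent has at least one positive coordinate, so at most $R_j$ agents have more than one.
\end{proof}

\end{document}
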